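\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sub}{Sub}
\newcommand{\I}{\mathbb{I}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\pmet}{\mathbf{pMet}_E}
\newcommand{\Psh}{\mathrm{PSh}_E(\mathcal{C})}
\newcommand{\id}{\mathrm{id}}

\title[Continuous subobject classifiers from sublevel sets]{Continuous subobject classifiers \\ from sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho proved that the interval $[0,1]$ classifies the ``continuous subobjects'' of metric spaces, in a way that turns the categorical quantifiers into $\inf$ and $\sup$, and that every category of presheaves of metric spaces also has such a classifier. We give short, self-contained proofs of these results.

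The method is to replace each continuous subobject by the function of which it is the family of sublevel sets, before constructing anything else. The classifier for presheaves then consists of subspaces of cubes with the supremum metric, its universal predicate is a coordinate, and a single formula gives existence and uniqueness of classifying maps. The proofs need no sieves, no adjoint functor theorem and no approximating sequences.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a set $X$ is the same thing as a function $X \to \{0,1\}$. A \emph{subobject classifier} is an object which plays the role of $\{0,1\}$ in another category; for presheaves of sets it is usually built from sieves \cite[\S I.4]{moemac}. Continuous logic \cite{bbhu} replaces sets by metric spaces and $\{0,1\}$ by $[0,1]$. Following Lawvere's reading of distances as truth values \cite{lawvere}, Cho \cite{cho} introduced a matching notion of subobject. His \emph{predicates} are families of subobjects $R(r)$, indexed by $r \in [0,1]$, which satisfy a closure condition and a continuity condition. He proved that $[0,1]$ classifies predicates on metric spaces \cite[Theorem 24]{cho}, compatibly with quantification \cite[Proposition 29]{cho}, and that presheaves of metric spaces on any small category have a predicate classifier \cite[Theorem 43]{cho}.

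The proofs in \cite{cho}, which are the only ones we know of, work mostly with the families $R(r)$. The quantifiers are built from reflections supplied by the adjoint functor theorem, and are then computed with sequences. The presheaf theorem is proved without using the theorem for spaces. The points of its classifier are meet-preserving families of sieves, their distance is defined in three stages, and the triangle inequality, the predicate axioms and the continuity of classifying maps each get a separate argument.

We pass from families to functions first. After the definitions in Section \ref{sec:prelim}, we obtain the theorem for spaces in Section \ref{sec:spaces} from the one equivalence $x \in R(r) \Leftrightarrow p(x) \leq r$. The function $p$ is the one Cho uses, and at this step we only shorten his argument. The larger savings come afterwards. The statement about quantifiers becomes the definition of $\inf$ and $\sup$. In Section \ref{sec:presheaves}, a predicate on a presheaf becomes a function $p$ on its elements which does not increase under restriction. It is classified by the map
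\[
\chi(x)(f) = p(x \cdot f),
\]
which lists the values of $p$ on all restrictions of $x$. These lists are points of a cube, so they come with a metric, and the predicate axioms and the continuity of $\chi$ follow from the case of spaces. The argument treats uniformly continuous and Lipschitz morphisms of presheaves together with the $1$-Lipschitz ones considered in \cite{cho}.

The ingredients are not new. The description of a function by its level sets is the representation theorem for fuzzy sets of Negoita and Ralescu \cite{negral}. For $\inf$ and $\sup$ as adjoints in continuous logic see Albert and Hart \cite{alberthart}, and, with a different ordering of predicates, Figueroa and van den Berg \cite{figberg}. Without its metric, our classifier is the value at a poset of Grothendieck's right adjoint to the category of elements functor. Awodey \cite{awodey} uses that adjoint to explain both Hofmann--Streicher universes and the classifier of sieves. The same formula underlies a construction of Henry and Townsend which makes lax transformations strict; see \cite[\S 2]{akw}. Our contribution is to observe that this construction, with the supremum metric, preserves moduli of continuity and so reduces Cho's second theorem to his first. We assume no result from any of these sources.

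\section{Preliminaries}
\label{sec:prelim}

\subsection{Spaces and presheaves}

Let $\I$ be $[0,1]$ with its usual order and with sums truncated at $1$. (In \cite{cho} this ordered set is called $\I^{\mathrm{op}}$.) For the unbounded variant of the theory, let $\I$ be $[0,\infty]$ instead, with $|\infty - \infty| = 0$. Everything below applies to both choices, and for both we have
\begin{equation}
\label{eq:abs}
|r-s| \leq t \quad\Longleftrightarrow\quad r \leq s+t \ \text{ and } \ s \leq r+t.
\end{equation}
A \emph{space} is a set with an $\I$-valued pseudometric $d$. An example is $\I$ with $d(r,s) = |r-s|$.

A \emph{modulus} is an increasing function $\epsilon: \I \to \I$ which fixes $0$ and preserves infima. A function $h$ between spaces \emph{has modulus $\epsilon$} if $d(hx,hy) \leq \epsilon(d(x,y))$ for all $x,y$. We fix a set $E$ of moduli, which is one of the following: all moduli; the (truncated) multiplications by constants $1 \leq K < \infty$; or $\{\id\}$. These choices give the uniformly continuous, the Lipschitz and the $1$-Lipschitz maps. Each is closed under composition and binary maxima.

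\begin{definition}
Let $\mcc$ be a small category. A \emph{metric presheaf} is a functor $F$ from $\mcc^{\mathrm{op}}$ to spaces and $1$-Lipschitz maps. For $x \in Fa$ and $f: b \to a$ we write $x \cdot f = Ff(x)$ for the \emph{restriction} of $x$ along $f$. A \emph{morphism with modulus $\epsilon$} is a natural transformation of the underlying presheaves of sets all of whose components have modulus $\epsilon$.

Metric presheaves, and the morphisms having some modulus in $E$, form a category $\Psh$. When $\mcc$ is the terminal category we write $\pmet$ for it.
\end{definition}

The three categories $\pmet$ are Cho's three categories of metric spaces. His category of presheaves is $\Psh$ for $E = \{\id\}$.

\subsection{Subobjects}

As in \cite{cho}, $\Sub F$ is the poset of isomorphism classes of \emph{regular} monomorphisms into $F$, that is, of equalizers. A \emph{subpresheaf} of $F$ is a family of subsets of the spaces $Fa$ which is closed under restriction. We give it the induced metrics.

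\begin{lemma}
\label{lem:subs}
The category $\Psh$ has finite limits, computed as for presheaves of sets, with the maximum metric on products. The poset $\Sub F$ is the poset of subpresheaves of $F$ under inclusion, and pullback of subobjects is inverse image.
\end{lemma}

\begin{proof}
The one-point presheaf is terminal. The maximum metric gives products, because the projections have modulus $\id$ and the pairing of morphisms with moduli $\epsilon, \epsilon'$ has modulus $\max(\epsilon,\epsilon')$. A morphism into $F$ factors through a subpresheaf $A$ exactly when its values lie in $A$. Hence set-theoretic equalizers are equalizers, inverse images of subpresheaves are pullbacks, and one subpresheaf factors through another exactly when it is contained in it.

It remains to see that every subpresheaf $A$ is an equalizer. Glue two copies of $F$ along $A$, as presheaves of sets, and let all distances in the result be $0$. The two inclusions of $F$ are morphisms, and they agree precisely on $A$.
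\end{proof}

Since restrictions are $1$-Lipschitz, $D_F(s) = \{(x,y) \mid d(x,y) \leq s\}$ is a subobject of $F \times F$ for each $s \in \I$.

\begin{remark}
Cho defines predicates in categories which are \emph{r-geometric} and carry a \emph{metrization compatible with $E$} \cite[Definitions 6 and 30]{cho}. We will not use these axioms, but they follow from Lemma \ref{lem:subs}. Images, meets and joins of subobjects are the set-theoretic images, intersections and unions, so they are stable under pullback. A morphism $m$ is a regular monomorphism exactly when it is injective and every morphism with values in its image factors through $m$, and this property is closed under composition. Thus $\Psh$ is r-geometric.

Read on elements, the metrization axioms for $D_F$ are the three pseudometric axioms, the definition of an infimum, and the formula for the maximum metric. Compatibility with $E$ is our definition of a morphism.
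\end{remark}

\subsection{Predicates}

The next two definitions are \cite[Definitions 32 and 34]{cho}.

\begin{definition}
Let $F \in \Psh$ and $\epsilon \in E$, and let $\pi_1,\pi_2: F \times F \to F$ be the projections. An \emph{$\epsilon$-predicate} on $F$ is an increasing family $R: \I \to \Sub F$ such that:
\begin{enumerate}[label=(P\arabic*), ref=(P\arabic*)]
\item $R(\inf J) = \bigwedge_{r \in J} R(r)$ for every $J \subseteq \I$;\label{P1}
\item $\pi_1^\ast R(r) \wedge D_F(s) \leq \pi_2^\ast R(r + \epsilon(s))$ for all $r,s \in \I$.\label{P2}
\end{enumerate}
Families of subobjects are ordered, and pulled back, level by level. We write $\Sub_\epsilon F$ for the poset of $\epsilon$-predicates.
\end{definition}

The case $J = \emptyset$ of \ref{P1} says that the top level of $R$ is all of $F$.

\begin{definition}
A \emph{predicate classifier} is an object $\Omega$ together with an $\id$-predicate $\mct$ on it, with the following property. For all $\epsilon \in E$ and $R \in \Sub_\epsilon F$, exactly one morphism $\chi: F \to \Omega$ satisfies $\chi^\ast \mct = R$, and this morphism has modulus $\epsilon$.
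\end{definition}

\section{Indexed subobjects as sublevel sets}
\label{sec:spaces}

In this section we work in $\pmet$, where subobjects are subsets by Lemma \ref{lem:subs}.

\subsection{Continuity from sublevel sets}

For a function $p: X \to \I$, and for an $\I$-indexed family $R$ of subsets of $X$, put
\[
R_p(r) = \{x \mid p(x) \leq r\}, \qquad p_R(x) = \inf \{r \mid x \in R(r)\}.
\]
For every function $h$ with codomain $X$ we have
\begin{equation}
\label{eq:pull}
h^\ast R_p = R_{p \circ h}.
\end{equation}

\begin{lemma}[cf.\ \cite{negral}]
\label{lem:levels}
For any set $X$, the assignments $p \mapsto R_p$ and $R \mapsto p_R$ are mutually inverse, order-reversing bijections between functions $X \to \I$ and increasing families satisfying \ref{P1}.
\end{lemma}

\begin{proof}
Both assignments reverse order, $R_p$ satisfies \ref{P1}, and $p_{R_p} = p$, all directly from the definitions. Let $R$ be increasing and satisfy \ref{P1}. Taking $J = \{r \mid x \in R(r)\}$ gives $x \in R(p_R(x))$. So $x \in R(r)$ if and only if $p_R(x) \leq r$, which says that $R = R_{p_R}$.
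\end{proof}

Let $\mct = R_{\id}$ be the family $r \mapsto [0,r]$ of subsets of $\I$. By \eqref{eq:pull}, $R_p = p^\ast \mct$.

\begin{theorem}[{\cite[Theorem 24]{cho}}]
\label{thm:spaces}
Let $X$ be a space and $\epsilon \in E$.
\begin{enumerate}
\item The assignments $p \mapsto R_p = p^\ast \mct$ and $R \mapsto p_R$ are mutually inverse, order-reversing bijections between maps $X \to \I$ with modulus $\epsilon$ and $\epsilon$-predicates on $X$.\label{bij}
\item They are natural in $X$: for $h: Y \to X$ we have $R_{p \circ h} = h^\ast R_p$ and $p_{h^\ast R} = p_R \circ h$.\label{nat}
\end{enumerate}
In particular, $(\I, \mct)$ is a predicate classifier for $\pmet$.
\end{theorem}

\begin{proof}
(\ref{bij}): By Lemma \ref{lem:levels} we need only show that $R_p$ satisfies \ref{P2} if and only if $p$ has modulus $\epsilon$. For $R_p$, condition \ref{P2} reads
\[
p(x) \leq r \ \text{ and } \ d(x,y) \leq s \quad\Longrightarrow\quad p(y) \leq r + \epsilon(s).
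\]
The conclusion gets weaker as $r$ and $s$ grow, so this holds if and only if $p(y) \leq p(x) + \epsilon(d(x,y))$ for all $x,y$. By \eqref{eq:abs} and the symmetry of $d$, that is the statement that $p$ has modulus $\epsilon$.

(\ref{nat}): The first identity is \eqref{eq:pull}. For the second, put $p = p_R$ in the first and apply Lemma \ref{lem:levels}.
\end{proof}

\subsection{The two adjoints}

Let $\pi: Y \times X \to X$ be a projection of spaces. It has modulus $\id$, so by Theorem \ref{thm:spaces} pullback gives a map $\pi^\ast: \Sub_\epsilon X \to \Sub_\epsilon (Y \times X)$.

\begin{proposition}[{cf.\ \cite[Propositions 28 and 29]{cho}}]
\label{prop:quant}
The map $\pi^\ast$ has a left adjoint $\exists_\pi$ and a right adjoint $\forall_\pi$. For $R \in \Sub_\epsilon(Y \times X)$ they have the following descriptions.
\begin{enumerate}
\item The predicates $\exists_\pi R$ and $\forall_\pi R$ correspond to the maps $\inf_{y} p_R(y,-)$ and $\sup_{y} p_R(y,-)$.\label{infsup}
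\item The predicate $\exists_\pi R$ is the least $Q \in \Sub_\epsilon X$ with $\pi(R(r)) \subseteq Q(r)$ for all $r$, while $(\forall_\pi R)(r) = \{x \mid (y,x) \in R(r) \text{ for all } y\}$.\label{levelwise}
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{infsup}): Let $p = p_R$. The inequality $p(y,x') \leq p(y,x) + \epsilon(d(x,x'))$ persists when we take the infimum or the supremum over $y$. So $\inf_y p(y,-)$ and $\sup_y p(y,-)$ have modulus $\epsilon$. (If $Y$ is empty, they are constant.) For every $q: X \to \I$,
\[
q \leq \inf_y p(y,-) \iff q \circ \pi \leq p, \qquad\quad \sup_y p(y,-) \leq q \iff p \leq q \circ \pi.
\]
Under the order-reversing bijection of Theorem \ref{thm:spaces}, these are the adjunctions $\exists_\pi \dashv \pi^\ast \dashv \forall_\pi$.

(\ref{levelwise}): The condition on $Q$ says that $R \leq \pi^\ast Q$, or equivalently $\exists_\pi R \leq Q$. The second claim holds because $\sup_y p(y,x) \leq r$ if and only if $p(y,x) \leq r$ for all $y$.
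\end{proof}

Cho defines his quantifiers by quantifying at each level and taking the least $\epsilon$-predicate above the result, so by (\ref{levelwise}) they agree with ours. His hypothesis that $Y$ be inhabited is not needed.

\section{The classifier for presheaves}
\label{sec:presheaves}

\subsection{Setup}

Now let $\mcc$ be any small category and $F \in \Psh$. By a \emph{function on $F$} we mean a function $p: \coprod_a Fa \to \I$. We say that $p$ \emph{has modulus $\epsilon$} if it does so on each $Fa$, and that $p$ is \emph{monotone} if $p(x \cdot f) \leq p(x)$ whenever $x \cdot f$ is defined.

\begin{lemma}
\label{lem:monotone}
The $\epsilon$-predicates on $F$ are exactly the families $R_p$, where $p$ is a monotone function on $F$ with modulus $\epsilon$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:subs}, an $\epsilon$-predicate on $F$ consists of an $\epsilon$-predicate on each space $Fa$, subject to the condition that every level is closed under restriction. By Theorem \ref{thm:spaces}, the data amount to a function $p$ on $F$ with modulus $\epsilon$. The condition says that $p(x) \leq r$ implies $p(x \cdot f) \leq r$, that is, that $p$ is monotone.
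\end{proof}

\subsection{The presheaf of monotone functions}

For $a \in \mcc$, let $\mcc_a$ be the set of arrows with codomain $a$. Give the cube $\I^{\mcc_a}$ the supremum metric $d(u,v) = \sup_f |u(f) - v(f)|$, and consider the subspace
\[
\Omega a = \{ u \in \I^{\mcc_a} \mid u(fg) \leq u(f) \text{ for all } f: b \to a \text{ and } g: c \to b \}.
\]
For $u \in \Omega a$ and $f: b \to a$, define $u \cdot f \in \Omega b$ by $(u \cdot f)(g) = u(fg)$. This is functorial in $f$. It is $1$-Lipschitz in $u$, since each coordinate of $u \cdot f$ is a coordinate of $u$. So $\Omega$ is a metric presheaf. Let $\tau$ be the function on $\Omega$ given by $\tau(u) = u(1_a)$ for $u \in \Omega a$.

\begin{example}
If $\mcc$ is terminal, then $\Omega = \I$ and $\tau = \id$. If $\mcc$ is the monoid $(\mathbb{N},+)$, a metric presheaf is a space with a $1$-Lipschitz self-map. Then $\Omega$ is the space of nonincreasing sequences in $\I$ with the shift map, and $\tau$ takes the first term.
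\end{example}

\begin{theorem}[{\cite[Theorem 43]{cho} when $E = \{\id\}$}]
\label{thm:presheaves}
The pair $(\Omega, R_\tau)$ is a predicate classifier for $\Psh$.
\end{theorem}

\begin{proof}
The function $\tau$ is $1$-Lipschitz because it is a coordinate, and it is monotone because $\tau(u \cdot f) = u(f) \leq u(1_a)$. By Lemma \ref{lem:monotone}, $R_\tau$ is an $\id$-predicate.

By the same lemma, any $\epsilon$-predicate on $F$ is $R_p$ for a monotone $p$ with modulus $\epsilon$. By \eqref{eq:pull} and Lemma \ref{lem:levels}, a morphism $\chi: F \to \Omega$ satisfies $\chi^\ast R_\tau = R_p$ if and only if $\tau \circ \chi = p$. In that case naturality gives $\chi(x)(f) = \tau(\chi(x) \cdot f) = \tau(\chi(x \cdot f))$, so
\begin{equation}
\label{eq:chi}
\chi(x)(f) = p(x \cdot f).
\end{equation}
This proves uniqueness.

For existence, define $\chi$ by \eqref{eq:chi}. Its values lie in $\Omega$ because $p$ is monotone. It is natural because $\chi(x \cdot f)$ and $\chi(x) \cdot f$ both send $g$ to $p(x \cdot fg)$. Taking $f$ to be an identity gives $\tau \circ \chi = p$. Finally, for $x,y \in Fa$,
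\[
d(\chi(x),\chi(y)) = \sup_f |p(x \cdot f) - p(y \cdot f)| \leq \sup_f \epsilon(d(x \cdot f, y \cdot f)) \leq \epsilon(d(x,y)),
\]
since restrictions are $1$-Lipschitz and $\epsilon$ is increasing. So $\chi$ is a morphism with modulus $\epsilon$.
\end{proof}

\begin{remark}
Cho's description of the classifier can be recovered from ours. By Lemma \ref{lem:levels} applied to the set $\mcc_a$, the map $u \mapsto R_u$ identifies $\Omega a$ with his set of meet-preserving families of sieves on $a$. The least $r$ for which $R_u(r)$ pulls back along $f$ to the maximal sieve is $u(f)$. His metric is the supremum over $f$ of the distances between these numbers, so the identification is an isometry.
\end{remark}

\begin{thebibliography}{9}

\bibitem{alberthart}
J.-M. Albert and B. Hart, \emph{Metric logical categories and conceptual completeness for first order continuous logic}, arXiv:1607.03068 (2016).

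\bibitem{akw}
V. Aravantinos-Sotiropoulos, P. Karazeris and J. Wrigley, \emph{Locales in presheaf toposes vs.\ presheaves of locales}, arXiv:2606.21273 (2026).

\bibitem{awodey}
S. Awodey, \emph{On Hofmann--Streicher universes}, arXiv:2205.10917 (2022).

\bibitem{bbhu}
I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, in: Model Theory with Applications to Algebra and Analysis, Vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge University Press, 2008, 315--427.

\bibitem{cho}
S. Cho, \emph{Categorical semantics of metric spaces and continuous logic}, arXiv:1901.09077 (2019). Statement numbers refer to the arXiv text.

\bibitem{figberg}
D. Figueroa and B. van den Berg, \emph{A topos for continuous logic}, arXiv:2107.10543 (2021).

\bibitem{lawvere}
F. W. Lawvere, \emph{Metric spaces, generalized logic, and closed categories}, Rend. Sem. Mat. Fis. Milano 43 (1973), 135--166.

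\bibitem{moemac}
S. Mac Lane and I. Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem{negral}
C. V. Negoita and D. A. Ralescu, \emph{Representation theorems for fuzzy concepts}, Kybernetes 4 (1975), no.~3, 169--174.

\end{thebibliography}

\end{document}
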